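\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\aug}{\operatorname{aug}}

\begin{document}
\title{Dixmier's Problem for group C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show how a discrete group can be built so that any faithful irreducible representation would have to be carried by a single shift class of characters. We then obtain two sets of results. First, we construct in ZFC a solvable, locally finite group with infinite conjugacy classes that has no faithful irreducible unitary representation. Its group $C^*$-algebra is prime but not primitive, so Dixmier's Problem has a negative answer for both full and reduced group $C^*$-algebras. Second, we prove that a prime reduced group $C^*$-algebra is primitive whenever the group has cardinality at most $\aleph_1$. Under Martin's Axiom, counterexamples exist in precisely the cardinalities greater than the continuum.
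\end{abstract}

\section{Introduction}

Every primitive $C^*$-algebra is prime, and in 1960 Dixmier proved the converse for separable $C^*$-algebras \cite{Dix}. Whether separability could be dropped remained unknown until Weaver found a counterexample in 2003 \cite{Wea}. Further counterexamples were given by Crabb \cite{Cra} and Katsura \cite{Kat}, and among graph $C^*$-algebras by Abrams and Tomforde \cite{AT}.

These constructions do not decide the question for groups. A discrete group $G$ is called \emph{ICC} if all of its nontrivial conjugacy classes are infinite. The reduced $C^*$-algebra $C^*_r(G)$ is prime exactly when $G$ is ICC, and so it is primitive when $G$ is ICC and countable; see Murphy \cite{Mur} and, for twisted group algebras, Omland \cite{Oml}. This leaves the following question.

\smallskip

\noindent\textbf{Dixmier's Problem for Groups:} \emph{If $G$ is an ICC group, must $C^*_r(G)$ be primitive? That is, must the regular representation be weakly equivalent to an irreducible representation?}

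\smallskip

One may ask for much less, in a form that does not mention $C^*$-algebras.

\smallskip

\noindent\textbf{The Faithfulness Problem:} \emph{Does every ICC group have an injective irreducible unitary representation?}

\smallskip

For countable groups the answer is affirmative. This is part of the extension by Bekka and de la Harpe \cite{BH} of Gasch\"utz's theorem on finite groups \cite{Gas}. Their general criterion fails for uncountable groups for a simple reason: an abelian group larger than the continuum does not embed in the circle. That obstruction comes from the center, and it says nothing about ICC groups. To our knowledge, both problems have been open for uncountable groups.

In this paper we show that both problems have a negative answer in ZFC. Write $\cc := 2^{\aleph_0}$. In every cardinality greater than $\cc$ we construct a solvable ICC group of exponent dividing $8$, all of whose irreducible unitary representations have nontrivial kernel (Theorem~\ref{main-thm}). Since this group is amenable, it settles Dixmier's Problem for full group $C^*$-algebras as well. In the other direction, we extend the affirmative answer from countable groups to all groups of cardinality $\aleph_1$ (Theorem~\ref{small-thm}). Groups therefore behave differently from graphs, for which $\aleph_1$ vertices already suffice for a counterexample \cite{AT}. It also follows that the cardinality $\cc^+$ of our smallest example is optimal under the continuum hypothesis.

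Our use of shift classes has an analogue in the work of Rangaswamy and Tomforde on Naimark's Problem \cite{RT}. Building on Chen \cite{Che} and on Carlsen and Sims \cite{CS}, they attach to each shift-tail equivalence class $[\alpha]$ of boundary paths of a graph an irreducible representation on $\ell^2([\alpha])$. They then show that for suitable graphs there are no others, so that questions about representations become questions about a single class of paths. Here a similar phenomenon obstructs faithfulness. Our group has abelian normal subgroups whose duals are path spaces over a very large alphabet. One shift class is too small to separate the points of such a subgroup, and we arrange that a faithful irreducible representation would have to be carried by one class.

To arrange this, we make every large subset of the group contain many elements that anticommute in the representation. The tool is a coloring theorem of Shelah \cite{She}. The use of colorings to define commutators goes back to the extraspecial groups of Shelah and Stepr\=ans \cite{SS}, and algebras generated by unitaries that commute or anticommute according to a graph were studied by Farah \cite{Far}. Our affirmative result extends pure states along a transfinite chain of subalgebras, a method familiar from Akemann and Weaver \cite{AW}.

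Section~\ref{prelim-sec} fixes notation and states the results we quote. In Section~\ref{shift-sec} we give a condition on one matrix coefficient that confines an irreducible representation to a shift class. In Section~\ref{lemmas-sec} we construct our group and verify this condition. Section~\ref{main-sec} contains the solution of the two problems, together with a second example for reduced algebras that needs no coloring theorem. In Section~\ref{small-sec} we treat groups of small cardinality, and we conclude with a trichotomy in Theorem~\ref{trichotomy-thm}.

\section{Preliminaries} \label{prelim-sec}

All groups are discrete, all group representations are unitary, and all ideals are closed and two-sided. A representation $\pi$ of a group is \emph{faithful} if it is injective on the group. The \emph{coefficient} of a unit vector $\xi$ is the function $g \mapsto \langle \pi(g)\xi,\xi\rangle$. A $C^*$-algebra is \emph{prime} if any two nonzero ideals have nonzero product, and \emph{primitive} if it has an injective irreducible representation.

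We write $\lambda_G$ for the left regular representation of $G$ and $\tau$ for the canonical trace. For a subgroup $H$ we regard $C^*_r(H)$ as a subalgebra of $C^*_r(G)$. The canonical conditional expectation $E_H : C^*_r(G) \to C^*_r(H)$ satisfies $\tau \circ E_H = \tau$. Recall that $\lambda_G(G)''$ is a factor when $G$ is ICC. The following lemma is standard.

\begin{lemma} \label{prime-lem}
The algebra $C^*_r(G)$ is prime if and only if $G$ is ICC. In that case, for every nonzero ideal $J$ and every $\epsilon > 0$ there exists $x \in J$ with $0 \leq x \leq 1$ and $\tau(1-x) < \epsilon$.
\end{lemma}

\begin{proof}
If $G$ is ICC, a nonzero ideal is weakly dense in the factor $\lambda_G(G)''$, so its approximate unit converges strongly to $1$. This gives primeness and the last assertion. If $G$ is not ICC, the sum of a nontrivial finite conjugacy class is a nonscalar central element, and a prime $C^*$-algebra has no such element.
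\end{proof}

\begin{lemma} \label{anti-lem}
Let $U_1,\ldots,U_m$ be unitaries with $U_pU_q = -U_qU_p$ for $p \neq q$. Then $\sum_{p=1}^m |\langle U_p\eta,\eta\rangle| \leq \sqrt{m}$ whenever $\|\eta\| \leq 1$.
\end{lemma}

\begin{proof}
After multiplying by scalars of modulus one, we may assume each $\langle U_p\eta,\eta\rangle \geq 0$. We also have $U_pU_q^* = -U_q^*U_p$ for $p \neq q$, so the self-adjoint contractions $X_p := (U_p+U_p^*)/2$ anticommute. Thus $(\sum_p X_p)^2 = \sum_p X_p^2 \leq m$, and $\sum_p \langle U_p\eta,\eta\rangle = \langle \sum_p X_p\eta,\eta\rangle \leq \sqrt m$.
\end{proof}

We identify $[\omega_2]^2$ with the set of pairs of ordinals $\alpha<\beta<\omega_2$. For finite sets of ordinals, $A<B$ means that $\max A<\min B$. We shall use the following theorem of ZFC. It is proved in \cite{She} even with $\aleph_2$ colors, in which form it is denoted $\mathrm{Pr}_1(\aleph_2,\aleph_2,\aleph_2,\aleph_0)$.

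\begin{theorem}[Shelah] \label{Shelah-thm}
Let $C$ be a set of cardinality $\aleph_1$. There is a function $d : [\omega_2]^2 \to C$ with the following property. For every family $\mathcal A$ of $\aleph_2$ pairwise disjoint nonempty finite subsets of $\omega_2$ and every $t \in C$, there exist $A<B$ in $\mathcal A$ such that $d$ is constantly $t$ on $A \times B$.
\end{theorem}

To \emph{thin out} a family of size $\aleph_2$ means to pass to a subfamily of size $\aleph_2$. By thinning out we can make constant any quantity that takes at most $\aleph_1$ values. By the $\Delta$-system lemma \cite[Chapter~II]{Kun}, we can also arrange that any two members of a family of finite sets have the same intersection, called the \emph{root}.

\section{Irreducible Representations Carried by a Shift Class} \label{shift-sec}

\begin{definition}
Let $Q$ be a countably infinite abelian group, written additively, and let $\Lambda$ be a set. We let $N(Q,\Lambda)$ denote the vector space over $\F_2$ with basis $\{ n_{q,\ell} : q \in Q,\ \ell \in \Lambda\}$, on which $Q$ acts by translating the first index. Its characters are the functions $\chi : Q \times \Lambda \to \{\pm 1\}$. For $q \in Q$ we define the \emph{shift} $\sigma_q$ by
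$$(\sigma_q\chi)(p,\ell) := \chi(p-q,\ell),$$
and we call $[\chi] := \{\sigma_q\chi : q \in Q\}$ the \emph{shift class} of $\chi$.
\end{definition}

\begin{remark}
When $Q=\Z$, a character is a two-sided infinite path in the graph with one vertex and edge set $\{\pm1\}^\Lambda$. The group $N(Q,\Lambda)\rtimes Q$ acts on $\ell^2([\chi])$, with $N(Q,\Lambda)$ acting diagonally and $Q$ permuting the basis. This is the analogue of the boundary path representation of \cite[Section~3]{RT}. The group also acts irreducibly and faithfully on the $L^2$-space of Haar measure on the set of all characters. Representations of this second kind are the ones we must exclude.
\end{remark}

\begin{lemma} \label{class-small-lem}
If $|\Lambda| > \cc$, then for every character $\chi$ of $N(Q,\Lambda)$ there is a nonzero element of $N(Q,\Lambda)$ on which all members of $[\chi]$ are trivial.
\end{lemma}

\begin{proof}
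There are only $\cc$ functions $Q \to \{\pm 1\}$, so $\chi(\cdot,\ell) = \chi(\cdot,\ell')$ for some $\ell \neq \ell'$. The element $n_{0,\ell}+n_{0,\ell'}$ has the required property.
\end{proof}

\begin{definition} \label{extension-def}
Let $G_0$ be a group, and let $(f_j : G_0 \to Q_j)_j$ be a family of homomorphisms onto countably infinite abelian groups. For a set $\Lambda$, put $N_j := N(Q_j,\Lambda)$ and $N := \bigoplus_j N_j$, and let $G_0$ act on $N_j$ through $f_j$. We call
$$G := N \rtimes G_0$$
the \emph{shift extension} of $G_0$ determined by $(f_j)_j$ and $\Lambda$. We extend each $f_j$ to $G$ by letting it vanish on $N$. Thus in $N_j$ we have
\begin{equation} \label{conj-eq}
g\, n_{q,\ell}\, g^{-1} = n_{q+f_j(g),\ell} \qquad \text{for all $g \in G$.}
\end{equation}
\end{definition}

\begin{lemma} \label{extension-ICC-lem}
A shift extension of an ICC group is ICC.
\end{lemma}

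\begin{proof}
An element outside $N$ has infinitely many conjugates already in $G_0$. A nonzero element of $N$ has a nonzero component in some $N_j$. That component has finite support, so it has infinitely many translates under $Q_j$.
\end{proof}

The next result is an instance of Mackey's imprimitivity argument.

\begin{theorem} \label{shift-class-thm}
Let $G$ be a shift extension, and let $\pi$ be an irreducible representation of $G$ on $\Hi$. Suppose that for some $j$ the coefficient of some unit vector $\xi$ vanishes outside $\ker f_j$. Then the following hold.
\begin{itemize}
\item[(a)] There are a character $\chi$ of $N_j$ and an orthogonal decomposition $\Hi = \bigoplus_{q \in Q_j} \Hi_q$ such that $N_j$ acts on $\Hi_q$ by the character $\sigma_q\chi$.
\item[(b)] If $|\Lambda|>\cc$, then $\pi$ is not faithful.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Hi_q$ be the closed span of $\{\pi(g)\xi : f_j(g)=q\}$. These subspaces are mutually orthogonal by hypothesis, and they span $\Hi$ because $\xi$ is cyclic. We have $\pi(g)\Hi_q = \Hi_{q+f_j(g)}$. In particular, $N_j$ preserves each $\Hi_q$.

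For $p \in Q_j$ and $\ell \in \Lambda$, let $T_{p,\ell}$ be the self-adjoint unitary that agrees with $\pi(n_{p+q,\ell})$ on $\Hi_q$ for every $q$. If $\eta \in \Hi_q$ and $g \in G$, then \eqref{conj-eq} gives
$$T_{p,\ell}\,\pi(g)\eta = \pi(n_{p+q+f_j(g),\ell})\pi(g)\eta = \pi(g)\pi(n_{p+q,\ell})\eta = \pi(g)\,T_{p,\ell}\,\eta.$$
By Schur's lemma, $T_{p,\ell}$ is a scalar $\chi(p,\ell) \in \{\pm1\}$. Hence $n_{p,\ell}$ acts on $\Hi_q$ as $\chi(p-q,\ell)$, which proves (a). Part (b) follows from (a) and Lemma~\ref{class-small-lem}.
\end{proof}

\section{Lemmas Relating Colorings and Matrix Coefficients} \label{lemmas-sec}

Let $\Gamma := \bigoplus_\N \Z/2\Z$, written multiplicatively, and let $R := \F_2[\Gamma]$ be its group ring. This is a countable commutative ring, with augmentation $\aug : R \to \F_2$. For $a,b \in R$ we write $ab$ for the ring product and $a \circ b$ for the pointwise product of $a$ and $b$ as functions on $\Gamma$. Note that
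$$a \circ a = a \qquad\text{and}\qquad (\gamma a)\circ(\gamma b) = \gamma(a \circ b) \quad \text{for $\gamma \in \Gamma$.}$$

We first put Theorem~\ref{Shelah-thm} in the form we need. This refinement is of a standard kind.

\begin{lemma} \label{coloring-lem}
There is a function $c : [\omega_2]^2 \to R$ with the following property. Let $(A_i)_{i<\omega_2}$ be pairwise disjoint finite subsets of $\omega_2$ with marked points $\alpha_i \in A_i$, let $r \in R$, and let $m \in \N$. Then there are indices $i_1,\ldots,i_m$ with $A_{i_1} < \cdots < A_{i_m}$ such that for all $p<q$ and all $(\alpha,\beta) \in A_{i_p}\times A_{i_q}$,
$$c(\alpha,\beta) = \begin{cases} r & \text{if $(\alpha,\beta) = (\alpha_{i_p},\alpha_{i_q})$,} \\ 0 & \text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
Choose distinct functions $\rho_\alpha : \omega_1 \to \{0,1\}$ for $\alpha<\omega_2$. Let $C$ be the set of pairs $(u,r)$, where $r \in R$ and $u$ is a $\{0,1\}$-valued function on a finite subset of $\omega_1$. Then $|C| = \aleph_1$. Take $d$ as in Theorem~\ref{Shelah-thm}. If $d(\alpha,\beta) = (u,r)$ and both $\rho_\alpha$ and $\rho_\beta$ extend $u$, put $c(\alpha,\beta) := r$. Otherwise put $c(\alpha,\beta) := 0$.

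Now let $(A_i)$, $(\alpha_i)$, $r$, and $m$ be given. For each $i$ there is a $u$ such that $\alpha_i$ is the only $\alpha \in A_i$ for which $\rho_\alpha$ extends $u$. After thinning out, the same $u$ works for all $i$. Call $A_{i_1}<\cdots<A_{i_k}$ a \emph{$k$-clique} if $d$ is constantly $(u,r)$ on $A_{i_p}\times A_{i_q}$ for all $p<q$. It suffices to find an $m$-clique.

Suppose every subfamily of size $\aleph_2$ contains a $k$-clique, as is trivially true for $k=1$. Then every such subfamily contains $\aleph_2$ pairwise disjoint $k$-cliques. Applying Theorem~\ref{Shelah-thm} to the unions of these cliques produces a $2k$-clique. The result follows by induction.
\end{proof}

\begin{definition} \label{group-def}
Fix $c$ as in Lemma~\ref{coloring-lem}. Let $V$ be the $R$-module of finitely supported functions $v : \omega_2 \to R$, and define $B : V \times V \to R$ by
$$B(v,w) := \sum_{\alpha<\beta} \big(v(\alpha)\circ w(\beta)\big)\, c(\alpha,\beta).$$
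The map $B$ is biadditive, and $B(\gamma v,\gamma w) = \gamma B(v,w)$ for $\gamma \in \Gamma$. Hence $P := R \times V$ is a group under
$$(x,v)(y,w) := (x+y+B(v,w),\ v+w),$$
and $\Gamma$ acts on $P$ by the automorphisms $(x,v) \mapsto (\gamma x,\gamma v)$. Put $G_0 := P \rtimes \Gamma$. We identify $R$ with the central subgroup $Z := R \times \{0\}$ of $P$.

Partition $\omega_2$ into countably infinite sets $I_j$ for $j<\omega_2$, and let $Q_j := \bigoplus_{I_j} \F_2$. The formula
$$f_j\big((x,v)\gamma\big) := \big(\aug v(\alpha)\big)_{\alpha \in I_j}$$
defines a homomorphism of $G_0$ onto $Q_j$. For a set $\Lambda$, we let $G_\Lambda = N \rtimes G_0$ be the shift extension determined by $(f_j)_{j<\omega_2}$ and $\Lambda$.
\end{definition}

Each element of $G_\Lambda$ is uniquely of the form $g = n(x,v)\gamma$ with $n \in N$. The subgroup $NP$ centralizes $Z$, and conjugation by $g$ acts on $Z$ as multiplication by $\gamma$. In particular, every ideal of the ring $R$ is a normal subgroup of $G_\Lambda$.

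\begin{lemma} \label{structure-lem}
The group $G_\Lambda$ is ICC and locally finite. It is solvable of derived length at most $3$, and its exponent divides $8$. If $|\Lambda| \geq \aleph_2$, then $|G_\Lambda| = |\Lambda|$.
\end{lemma}

\begin{proof}
Let $g = (x,v)\gamma$ be a nontrivial element of $G_0$. If $\gamma \neq 1$, the commutators of $g$ with elements of $Z$ fill out the infinite set $(1+\gamma)R$. If $\gamma = 1$, then $g$ has infinitely many conjugates under $\Gamma$, because nonzero elements of $R$ have finite stabilizers. Thus $G_0$ is ICC, and so is $G_\Lambda$ by Lemma~\ref{extension-ICC-lem}.

The commutator subgroup of $G_\Lambda$ lies in $N \times (P \cap \bigcap_j \ker f_j)$, which is nilpotent of class at most $2$. The normal subgroup $N \times Z$ has exponent $2$, and the quotient $V \rtimes \Gamma$ has exponent $4$. A solvable torsion group is locally finite. The last assertion holds because $|G_0| = \aleph_2$.
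\end{proof}

\begin{lemma} \label{family-lem}
Let $\psi$ be the coefficient of a unit vector $\xi$ in a representation $\pi$ of $G_\Lambda$. Suppose there is no $j$ for which $\psi$ vanishes outside $\ker f_j$. Then there are elements $h_i = n_i(x_i,v_i) \in NP$, for $i<\omega_2$, such that
\begin{itemize}
\item[(i)] $\psi(h_i) \neq 0$ for all $i$,
\item[(ii)] the $v_i$ are nonzero and have pairwise disjoint supports, and
\item[(iii)] for $i \neq k$ we have $h_ih_k = z_{ik}h_kh_i$, where $z_{ik} := B(v_i,v_k)+B(v_k,v_i) \in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
For $g = n(x,v)\gamma$, let $S(g)$ be the finite set of those $j$ for which either $n$ has a nonzero component in $N_j$ or $v$ is nonzero somewhere on $I_j$. For each $j<\omega_2$, choose $g_j$ with $f_j(g_j) \neq 0$ and $\psi(g_j) \neq 0$. Write $w_j$ for the $V$-component of $g_j$. Then $w_j$ is nonzero somewhere on $I_j$, and so $j \in S(g_j)$.

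By thinning out, we may assume the following for all remaining $j$.
\begin{itemize}
\item There is an $\epsilon>0$, independent of $j$, with $|\psi(g_j)| \geq \epsilon$.
\item The sets $S(g_j)$ form a $\Delta$-system with root $D$, and $j \notin D$.
\item The $\Gamma$-component $\gamma$ of $g_j$ and the restriction of $w_j$ to $\bigcup_{k \in D} I_k$ do not depend on $j$.
\end{itemize}
The last condition can be arranged because there are only countably many possibilities for these data.

Fix an integer $m>\epsilon^{-2}$, and divide the remaining indices into $\aleph_2$ sets of size $m$. By Bessel's inequality, the $m$ unit vectors $\pi(g_j)\xi$ belonging to one of these sets cannot be pairwise orthogonal. Thus the $i$th set contains distinct indices $j$ and $j'$ such that $h_i := g_j^{-1}g_{j'}$ satisfies $\psi(h_i) \neq 0$. This gives (i).

Put $T_i := (S(g_j)\cup S(g_{j'}))\setminus D$. The sets $T_i$ are pairwise disjoint. The $\Gamma$-component of $h_i$ is trivial, so $h_i = n_i(x_i,v_i)$, where
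$$n_i \in \bigoplus_{k \in D \cup T_i} N_k \qquad\text{and}\qquad v_i = \gamma^{-1}(w_j+w_{j'}).$$
Since $w_j$ and $w_{j'}$ agree on $\bigcup_{k \in D} I_k$, the support of $v_i$ lies in $\bigcup_{k \in T_i} I_k$. Moreover, $j \notin S(g_{j'})$, so $v_i$ is nonzero somewhere on $I_j$. This gives (ii).

Finally, $(x_i,v_i)$ acts trivially on $N_l$ for every $l \notin T_i$. It therefore commutes with $n_k$ whenever $k \neq i$. Since $N$ is abelian, the commutator of $h_i$ and $h_k$ equals that of $(x_i,v_i)$ and $(x_k,v_k)$, which is $z_{ik}$. This gives (iii).
\end{proof}

\begin{proposition} \label{vanishing-prop}
Let $\pi$ be an irreducible representation of $G_\Lambda$ that is injective on $Z$, and let $\psi$ be the coefficient of a unit vector $\xi$. Then $\psi$ vanishes outside $\ker f_j$ for some $j<\omega_2$.
\end{proposition}

\begin{proof}
Suppose not, and take $h_i = n_i(x_i,v_i)$ as in Lemma~\ref{family-lem}. Put $A_i := \supp v_i$ and choose $\alpha_i \in A_i$. After thinning out, $v_i(\alpha_i)$ is a fixed nonzero element $a \in R$.

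The ideal $aR$ is a normal subgroup of $G_\Lambda$ on which $\pi$ is nontrivial. Since $\pi$ is irreducible, $aR$ fixes no nonzero vector. Enumerate $aR$ as $z_1,z_2,\ldots$. The operators $\pi(z_l)$ are commuting self-adjoint unitaries. Let $e_l$ be the projection onto the subspace on which
$$\pi(z_1) = \cdots = \pi(z_{l-1}) = 1 \qquad\text{and}\qquad \pi(z_l) = -1.$$
The $e_l$ are mutually orthogonal, they sum to $1$, and they commute with $\pi(NP)$. Therefore
$$0 \neq \psi(h_i) = \sum_l \langle \pi(h_i)e_l\xi, e_l\xi\rangle.$$
Thinning out once more, we obtain an index $l$ and a number $\delta>0$ such that $\eta := e_l\xi$ satisfies $|\langle \pi(h_i)\eta,\eta\rangle| \geq \delta$ for all remaining $i$.

Write $z_l = ar$ with $r \in R$, and fix $m>\delta^{-2}$. Apply Lemma~\ref{coloring-lem} to the remaining sets $A_i$, the points $\alpha_i$, and the element $r$, obtaining indices $i_1,\ldots,i_m$. For $p<q$ we have $A_{i_p}<A_{i_q}$, and hence
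$$B(v_{i_p},v_{i_q}) = (a \circ a)\,r = z_l \qquad\text{and}\qquad B(v_{i_q},v_{i_p}) = 0.$$
By Lemma~\ref{family-lem}(iii), the unitaries $\pi(h_{i_1}),\ldots,\pi(h_{i_m})$ anticommute pairwise on the range of $e_l$. Lemma~\ref{anti-lem} now gives $m\delta \leq \sqrt m$, contrary to the choice of $m$.
\end{proof}

\section{Dixmier's Problem for Group $C^*$-algebras} \label{main-sec}

We can now answer both problems from the introduction.

\begin{theorem} \label{main-thm}
For every cardinal $\kappa>\cc$ there is a group $G$ of cardinality $\kappa$ with the following properties.
\begin{itemize}
\item[(1)] $G$ is ICC, locally finite, and solvable of derived length at most $3$, and its exponent divides $8$.
\item[(2)] No irreducible unitary representation of $G$ is faithful.
\item[(3)] $C^*(G) = C^*_r(G)$ is a unital AF-algebra that is prime but not primitive.
\end{itemize}
\end{theorem}

\begin{proof}
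Let $G := G_\Lambda$ with $|\Lambda| = \kappa$. Since $\kappa \geq \aleph_2$, Lemma~\ref{structure-lem} gives $|G| = \kappa$ and (1).

Suppose $\pi$ is a faithful irreducible representation of $G$. By Proposition~\ref{vanishing-prop}, the coefficient of any unit vector vanishes outside $\ker f_j$ for some $j$. Theorem~\ref{shift-class-thm}(b) then shows that $\pi$ is not faithful. This contradiction proves (2).

Since $G$ is locally finite, it is amenable, and $C^*(G) = C^*_r(G)$ is the closure of a directed union of finite-dimensional subalgebras. This algebra is prime by Lemma~\ref{prime-lem}. An injective irreducible representation of it would restrict to a faithful irreducible representation of $G$, so (3) follows from (2).
\end{proof}

\begin{corollary}
Dixmier's Problem has a negative answer for the class of reduced group $C^*$-algebras and for the class of full group $C^*$-algebras. In particular, there is an amenable ICC group whose regular representation is not weakly equivalent to any irreducible representation.
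\end{corollary}

\begin{corollary}
The Faithfulness Problem has a negative answer. In particular, the theorem of \cite{BH} that countable ICC groups have faithful irreducible representations does not extend to all groups, even among solvable groups of finite exponent.
\end{corollary}

If one wants only a reduced algebra that is prime and not primitive, then freeness can replace anticommutation, and no coloring is needed. The countability phenomenon used below is related to Popa's work on free groups with uncountably many generators \cite{Pop}.

\begin{example}
Let $F$ be the free group on generators $a_j$ for $j<\omega_1$, and let $f_j : F \to \Z$ be the exponent sum of $a_j$. Let $G = N \rtimes F$ be the shift extension determined by these maps and a set $\Lambda$ with $|\Lambda|>\cc$. By Lemma~\ref{extension-ICC-lem}, $G$ is ICC. We claim that $C^*_r(G)$ is not primitive.

Let $\psi$ be the coefficient of a unit vector in an irreducible representation $\pi$ of $C^*_r(G)$. Suppose $g_1,\ldots,g_m \in G$ satisfy $|\psi(g_p)| \geq \epsilon$, and that their images $w_1,\ldots,w_m$ in $F$ are distinct words of length $k$. For suitable scalars $t_p$ of modulus one,
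$$m\epsilon \leq \Big\| \sum_p t_p\lambda_G(g_p) \Big\| \leq \Big\| \sum_p \lambda_F(w_p) \Big\| \leq (k+1)\sqrt m.$$
For the middle inequality, associate to $\zeta \in \ell^2(G)$ the function $\tilde\zeta \in \ell^2(F)$ whose value at $w$ is the norm of $\zeta$ on the coset $Nw$. Then $\|\tilde\zeta\| = \|\zeta\|$ and $|\langle\lambda_G(g_p)\zeta,\zeta'\rangle| \leq \langle\lambda_F(w_p)\tilde\zeta,\tilde\zeta'\rangle$. The last inequality is Haagerup's \cite{Haa}, which states that $\|\lambda_F(\varphi)\| \leq (k+1)\|\varphi\|_2$ for functions $\varphi$ finitely supported on words of length $k$.

Thus $m$ is bounded in terms of $k$ and $\epsilon$, and the support of $\psi$ has countable image in $F$. Some generator $a_j$ occurs in no word of this image, so $\psi$ vanishes outside $\ker f_j$. By Theorem~\ref{shift-class-thm}(b), $\pi$ is not injective.
\end{example}

\section{Groups of Small Cardinality} \label{small-sec}

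In this section we show that counterexamples must be large. For an infinite cardinal $\mu$, the statement $\MA(\mu)$ is equivalent to the following: no nonempty compact Hausdorff space with the countable chain condition is a union of $\mu$ nowhere dense sets \cite[Chapter~II]{Kun}. The Baire category theorem shows that $\MA(\aleph_0)$ holds in ZFC. Martin's Axiom asserts $\MA(\mu)$ for all $\mu<\cc$, and it follows from the continuum hypothesis.

We also use the following facts from Choquet theory \cite[Sections~3 and~4]{Phe}. Let $X$ be a compact convex set in a locally convex space. For a continuous function $f : X \to \mathbb R$, let $\hat f$ be the infimum of the continuous affine functions that dominate $f$. Then $\hat f \geq f$, and $\hat f$ is concave and upper semicontinuous. Every point of $X$ is the barycenter of a Radon probability measure $\nu$ such that $\int \hat f\,d\nu = \int f\,d\nu$ for all continuous $f$.

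We call a state \emph{GNS-faithful} if its GNS representation is injective.

\begin{lemma} \label{successor-lem}
Let $K$ be an infinite ICC group, and assume $\MA(|K|)$. If $H$ is a subgroup of $K$, then every GNS-faithful pure state $\varphi$ of $C^*_r(H)$ extends to a GNS-faithful pure state of $C^*_r(K)$.
\end{lemma}

\begin{proof}
Let $X$ be the set of states of $C^*_r(K)$ that extend $\varphi$. Since $\varphi$ is pure, $X$ is a closed face of the state space, so its extreme points are pure states. Choose a measure $\nu$ on $X$ as above, with barycenter $\varphi \circ E_H$. We shall cover the unwanted points of $X$ by at most $|K|$ closed null sets.

\smallskip

\noindent\textsc{Step I:} States that are not pure.

Choose a dense set of at most $|K|$ self-adjoint elements of $C^*_r(K)$. For $a$ in this set, put $f_a(\psi) := \psi(a)^2$. For each $n \in \N$, the set
$$\{\psi \in X : \hat f_a(\psi) - f_a(\psi) \geq 1/n\}$$
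is closed and $\nu$-null. Suppose $\psi = (\psi_1+\psi_2)/2$ for distinct $\psi_1,\psi_2 \in X$. Then $\psi_1(a) \neq \psi_2(a)$ for some $a$ in the dense set, and $\hat f_a(\psi) \geq (f_a(\psi_1)+f_a(\psi_2))/2 > f_a(\psi)$. Thus these sets cover the states in $X$ that are not pure.

\smallskip

\noindent\textsc{Step II:} States that are not GNS-faithful.

Let $J$ be a nonzero ideal of $C^*_r(K)$, and let $Y_J$ be the closed set of states in $X$ that vanish on $J$. We claim that $t := \nu(Y_J)$ is zero. The positive functional $\theta := \int_{Y_J} \psi\,d\nu(\psi)$ vanishes on $J$, is dominated by $\varphi\circ E_H$, and restricts to $t\varphi$ on $C^*_r(H)$. Hence for $b \in C^*_r(H)$ and $x \in J$ with $0 \leq x \leq 1$,
$$t\,\varphi(b^*b) = \theta\big(b^*(1-x)b\big) \leq \varphi\big(b^*E_H(1-x)\,b\big).$$
This says that $E_H(1-x) \geq t1$ in the GNS representation of $\varphi$. That representation is injective, so the inequality holds in $C^*_r(H)$. Applying $\tau$ gives $\tau(1-x) \geq t$, and Lemma~\ref{prime-lem} forces $t=0$.

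Now choose a set of at most $|K|$ elements that is dense among the positive elements of norm one. For $y$ in this set, let $J_y$ be the nonzero ideal generated by $(y-\frac12)_+$. Any nonzero ideal $J$ lies at distance less than $\frac12$ from some such $y$, and then $J_y \subseteq J$. A state vanishes on the kernel of its GNS representation, so the sets $Y_{J_y}$ cover the states in $X$ that are not GNS-faithful.

\smallskip

The support of $\nu$ is compact and has the countable chain condition, and every closed null set meets it in a nowhere dense set. By $\MA(|K|)$, some point of the support avoids all the sets in Steps I and II. This point is the required extension.
\end{proof}

\begin{theorem} \label{small-thm}
Let $G$ be an infinite group, and assume $\MA(\mu)$ for every infinite cardinal $\mu<|G|$. This assumption holds in ZFC when $|G| \leq \aleph_1$. Then the following are equivalent.
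\begin{itemize}
\item[(1)] $G$ is ICC.
\item[(2)] $C^*_r(G)$ is prime.
\item[(3)] $C^*_r(G)$ is primitive.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (3) $\implies$ (2) holds for all $C^*$-algebras, and (2) $\implies$ (1) is part of Lemma~\ref{prime-lem}.

(1) $\implies$ (3): If $G$ is countable, apply Lemma~\ref{successor-lem} with $K = G$ and $H = \{1\}$. Suppose then that $\kappa := |G|$ is uncountable. Every infinite subset of $G$ lies in an ICC subgroup of the same cardinality. Indeed, one may pass to the subgroup it generates, adjoin for each nontrivial element countably many elements giving distinct conjugates, and repeat countably many times. We may therefore write $G = G_\kappa$ for an increasing chain of subgroups $(G_\alpha)_{\alpha \leq \kappa}$ such that $G_0 = \{1\}$, unions are taken at limit ordinals, and each $G_{\alpha+1}$ is an infinite ICC group of cardinality less than $\kappa$.

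We construct GNS-faithful pure states $\varphi_\alpha$ of $C^*_r(G_\alpha)$, each extending the earlier ones. We start from the unique state of $C^*_r(G_0) = \mathbb C$, and Lemma~\ref{successor-lem} provides the successor steps.

At a limit ordinal $\delta \leq \kappa$, the earlier states have a unique common extension $\varphi_\delta$. If $\varphi_\delta$ is the average of two states, then both restrict to $\varphi_\alpha$ for every $\alpha<\delta$, so they are equal. Hence $\varphi_\delta$ is pure. The restriction of its GNS representation to $C^*_r(G_\alpha)$ contains the GNS representation of $\varphi_\alpha$. Thus the GNS representation of $\varphi_\delta$ is isometric on a dense subalgebra, and so it is injective.

The state $\varphi_\kappa$ shows that $C^*_r(G)$ is primitive.
\end{proof}

\begin{theorem}[A Trichotomy for the Cardinality of a Counterexample] \label{trichotomy-thm}
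Every infinite cardinal $\kappa$ falls under exactly one of the following cases.
\begin{itemize}
\item[] \textsc{Case I:} $\kappa \leq \aleph_1$. Every ICC group of cardinality $\kappa$ has a primitive reduced $C^*$-algebra, and hence a faithful irreducible representation.
\item[] \textsc{Case II:} $\aleph_1 < \kappa \leq \cc$. If Martin's Axiom holds, then the conclusion of Case~I holds.
\item[] \textsc{Case III:} $\kappa>\cc$. Some solvable, locally finite ICC group of cardinality $\kappa$ has no faithful irreducible representation.
\end{itemize}
In particular, under Martin's Axiom each of the two problems has a counterexample of cardinality $\kappa$ if and only if $\kappa>\cc$.
\end{theorem}

\begin{proof}
Cases I and II follow from Theorem~\ref{small-thm}, and Case III follows from Theorem~\ref{main-thm}.
\end{proof}

\begin{remark}
Cases I and III are theorems of ZFC. We do not know whether Martin's Axiom can be removed from Case~II.
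\end{remark}

\end{document}
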